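# $U(\mathfrak g)$-finite analytic modules by a dimension count

Claude

*Autonomous unpublished manuscript*

In this paper we give a short proof of the theorem of Schneider and Teitelbaum ([ST2] 3.2–3.5) on $U(\mathfrak g)$-finite modules over the distribution algebra $D(G,K)$ of a split, semisimple, simply connected $p$-adic group $G$. The theorem says that the $U(\mathfrak g)$-finite analytic modules are exactly the finite direct sums of modules $E\otimes \mathrm{Hom}(V,K)$, with $E$ irreducible algebraic and $V$ smooth and strongly admissible. It also says that $E^\vee\otimes V$ is a simple $K[G]$-module precisely when $V$ is irreducible, and that this case accounts for the quasi-simple modules.

Splitting such a module $M$ into $\mathfrak g$-isotypic parts is classical, and we do it as in [ST2]. The real task is to recognize the multiplicity spaces as full linear duals. In [ST2] this is achieved by showing that the strong dual $M'_b$ has the finest locally convex topology. That argument uses the duality theory of spaces of compact type with their subspaces and quotients, results of Féaux de Lacroix on analytic functions in canonical charts, and a separate study of the smooth case through the algebra $D^\infty(G,K)$. The converse needs in addition a Zariski density argument. Later the finest locally convex topology was obtained, for all admissible representations, in the smooth case in [ST3] §6 and in the locally algebraic case by Emerton ([Eme] §§4.2 and 6.3). These proofs rest on the general theory of admissible representations.

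Our proof puts no topology on $M'$ and only counts its dimension. One application of the product rule embeds each multiplicity space of $M'$ into a space of locally constant functions on a compact group. This is already strong admissibility, and it shows that $M'$ has countable dimension. By Baire's theorem, a Fréchet space whose dual has countable dimension is the full linear dual of that dual. This proves the decomposition. The converse needs no further analysis, since it follows by applying the decomposition to a finitely generated submodule. No radius of convergence is ever chosen, and the smooth case needs no separate treatment.

The fact about Fréchet spaces is folklore, and we include its proof. What we contribute is its use here, through the dimension count, and the deduction of the converse from the direct statement. For the irreducibility of tensor products, the original highest weight argument was already simplified by Prasad ([Pra]; see also [Eme] §4.2), and our Lemma 2.1 is essentially his. No result of [ST2], [ST3], [Pra] or [Eme] is assumed. In particular we neither use nor reprove the separate theorem that smooth representations of finite length are strongly admissible ([ST2] 2.2).

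## 1. Modules with a dual of countable dimension

Let $L$ be a finite extension of $\mathbb Q_p$ and $K$ a spherically complete nonarchimedean extension field of $L$. For a $K$-vector space $X$ we put $X^*:=\mathrm{Hom}_K(X,K)$. "Countable" includes finite. In this section $G$ is any locally $L$-analytic group, $\mathfrak g$ is its Lie algebra, and $H\subseteq G$ is an arbitrary compact open subgroup. We need two foundational facts about the strong dual $D(G,K)$ of the space $C^{an}(G,K)$ of locally analytic functions ([ST1] §§1 and 2).

A) $D(G,K)$ is an algebra under the separately continuous product $(\lambda*\mu)(f)=\lambda(g\mapsto\mu(h\mapsto f(gh)))$. It is the locally convex direct sum of the spaces $D(H,K)*\delta_g$ for $g\in H\backslash G$. The group $G$ maps into it by the Dirac distributions $\delta_g$, and $U(\mathfrak g)$ maps into it by $\mathfrak x(f)=\frac{d}{dt}f(\exp t\mathfrak x)|_{t=0}$ for $\mathfrak x\in\mathfrak g$. One has $\delta_g*\mathfrak x*\delta_{g^{-1}}=\mathrm{Ad}(g)\mathfrak x$.

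B) $D(H,K)$ is a Fréchet space, and its continuous linear forms are the evaluations $\lambda\mapsto\lambda(f)$ with $f\in C^{an}(H,K)$.

We also use the Hahn–Banach theorem, valid because $K$ is spherically complete ([NFA] §9): a closed subspace of a locally convex space is the common kernel of the continuous linear forms vanishing on it.

The definitions below are those of [ST2].

**Definition:**

*For a $D(G,K)$-module $M$, let $M'$ be the space of those $\ell\in M^*$ for which all the maps $\lambda\mapsto\langle\ell,\lambda m\rangle$, $m\in M$, are continuous. The module $M$ is analytic if it is finitely generated over $D(H,K)$ and $M'$ separates its points. It is $U(\mathfrak g)$-finite if its annihilator in $U(\mathfrak g)$ has finite codimension.*

Finite generation does not depend on $H$, as compact open subgroups are commensurable. By A), the space $M'$ is unchanged if $M$ is viewed as a $D(H,K)$-module. Also by A), $G$ and $\mathfrak g$ act on $M'$, compatibly with $\mathrm{Ad}$, through
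$$\langle g\ell,m\rangle=\langle\ell,g^{-1}m\rangle,\qquad \langle\mathfrak x\ell,m\rangle=-\langle\ell,\mathfrak xm\rangle .$$
Apply B) on each coset of $H$ and insert Dirac distributions. We find that, for $\ell\in M'$ and $m\in M$, the function $g\mapsto\langle\ell,gm\rangle$ is locally analytic and
$$\langle\ell,\lambda m\rangle=\lambda\big(g\mapsto\langle\ell,gm\rangle\big)\qquad\text{for all }\lambda\in D(G,K).\tag{1}$$

Suppose $M$ is analytic, and choose a surjection of $D(H,K)$-modules $\alpha:D(H,K)^r\to M$. By separate continuity of the product, a linear form $\ell$ lies in $M'$ if and only if $\ell\circ\alpha$ is continuous. These forms separate points, so $\ker\alpha$ is closed. The quotient topology, called the *canonical topology*, thus makes $M$ a Fréchet space with continuous dual $M'$. One calls $M\neq0$ *quasi-simple* if $0$ and $M$ are its only closed submodules.

**Lemma 1.1:**

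*Let $X$ be a $K$-Fréchet space whose continuous dual $X'$ has countable dimension; then the natural map $X\to(X')^*$ is bijective.*

Proof: The map is injective by Hahn–Banach. Let $q_1\le q_2\le\dots$ be seminorms defining the topology, and let $X_n$ be the normed space $X/\ker q_n$. Then $X'$ is the increasing union of the Banach spaces $X_n'$. A Banach space of countable dimension is a countable union of finite dimensional, hence closed, subspaces. By Baire's theorem it equals one of them. So each $X_n'$ is finite dimensional. By Hahn–Banach $X_n$ embeds into $(X_n')^*$. It is therefore finite dimensional too, and $X_n=(X_n')^*$.

Given $\varphi\in(X')^*$, we can now choose $x_n\in X$ inducing $\varphi$ on $X_n'$. Then $q_n(x_k-x_n)=0$ for $k\ge n$. Hence $(x_n)$ is a Cauchy sequence, and its limit induces $\varphi$ on every $X_n'$.

**Proposition 1.2:**

*Let $M$ be an analytic $D(G,K)$-module such that $M'$ has countable dimension; then:*

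*i. $M=(M')^*$;*

*ii. passing to annihilators is a bijection between the closed submodules of $M$ and the $G$-stable subspaces of $M'$.*

Proof: Assertion i. is Lemma 1.1. It implies that $W^{\perp\perp}=W$ for every subspace $W\subseteq M'$. By Hahn–Banach, $N^{\perp\perp}=N$ for every closed subspace $N\subseteq M$. If $N$ is a submodule then $N^\perp$ is $G$-stable. If $W$ is $G$-stable then the closed subspace $W^\perp$ is a submodule by (1).

## 2. Tensor products

Now let $\mathbf G$ be a connected split reductive $L$-group and $G$ any open subgroup of $\mathbf G(L)$. We will need the case of compact $G$ even to treat $G=\mathbf G(L)$. Let $\widehat{\mathbf G}$ be the set of irreducible $L$-rational representations of $\mathbf G$, up to isomorphism. It is permuted by $E\mapsto E^\vee:=\mathrm{Hom}_L(E,L)$. The following is classical ([Jan] I.7 and II.2).

C) The members of $\widehat{\mathbf G}$ are pairwise non-isomorphic, absolutely simple $\mathfrak g$-modules. In particular, for $E\in\widehat{\mathbf G}$, we have $\mathrm{End}_{\mathfrak g}(E)=L$ and the map $U(\mathfrak g)\to\mathrm{End}_L(E)$ is onto.

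A representation is *smooth* if every vector has an open stabilizer. The locally constant functions on $H$ form a smooth representation $C^\infty(H,K)$ under left translation. It has countable dimension, since $H$ has only countably many compact open subsets.

**Definition:**

*A $G$-representation $V$ over $K$ is strongly admissible if it embeds $H$-equivariantly into $C^\infty(H,K)^s$ for some $s$.*

Such a $V$ is smooth and of countable dimension. Smooth $H$-representations are semisimple. So the condition says that each irreducible smooth $H$-representation occurs in the smooth representation $V$ at most $s$ times as often as in $C^\infty(H,K)$, which is how it is phrased in [ST2].

Let $E\in\widehat{\mathbf G}$ and let $V$ be smooth. Then $E\otimes_LV^*$ is the full dual of $W:=E^\vee\otimes_LV$, and $G$ acts diagonally on both. For $w\in W$ and $y\in W^*$ the function $g\mapsto\langle w,gy\rangle$ is a finite sum of products of a regular function and a locally constant one. We may therefore define $\lambda y\in W^*$, for $\lambda\in D(G,K)$, by
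$$\langle w,\lambda y\rangle:=\lambda\big(g\mapsto\langle w,gy\rangle\big).\tag{2}$$
The product formula in A) shows that this makes $E\otimes_LV^*$ a $D(G,K)$-module, and by construction $W\subseteq(E\otimes_LV^*)'$. By (1) no other module structure extending the $G$-action has this property, so ours is the one used in [ST2]. Formula (2) shows that $\mathfrak g$ acts through the factor $E$ alone. In particular the module is $U(\mathfrak g)$-finite.

**Lemma 2.1:**

*Let $E\in\widehat{\mathbf G}$ and let $V$ be a smooth $G$-representation over $K$; the $G$-stable subspaces of $E\otimes_LV$ are the $E\otimes_LV_0$ with $V_0\subseteq V$ a $G$-stable subspace. In particular $E\otimes_LV$ is a simple $K[G]$-module if and only if $V$ is irreducible.*

Proof: Let $W_0$ be $G$-stable and let $w=\sum e_i\otimes v_i\in W_0$. For $\mathfrak x\in\mathfrak g$ and small $t$, the element $\exp(t\mathfrak x)$ fixes all the $v_i$. Hence $\sum\exp(t\mathfrak x)e_i\otimes v_i$ lies in the finite dimensional space $W_0\cap(E\otimes_L\sum Kv_i)$. So does its derivative $\sum\mathfrak xe_i\otimes v_i$ at $t=0$. By C), $W_0$ is then stable under $\mathrm{End}_L(E)\otimes1$. It therefore equals $E\otimes_LV_0$ with $V_0:=\{v: E\otimes v\subseteq W_0\}$, and $V_0$ is $G$-stable.

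## 3. The classification

We keep the notation of §2 and assume from now on that $\mathbf G$ is split, semisimple, and simply connected. This hypothesis enters only through Weyl's theorem and the classification by highest weights ([Dix] 1.6 and 7.2, [Jan] II.2):

D) Every finite dimensional $\mathfrak g$-module over $L$ is a direct sum of members of $\widehat{\mathbf G}$.

For a $D(G,K)$-module $M$ and $E\in\widehat{\mathbf G}$ we put
$$M^E:=\mathrm{Hom}_{\mathfrak g}(E,M),\qquad V_E:=\mathrm{Hom}_{\mathfrak g}(E^\vee,M').$$
Both are $K$-vector spaces on which $G$ acts by $(gv)(e):=g(v(g^{-1}e))$.

**Theorem 3.1:**

*Let $M$ be a $U(\mathfrak g)$-finite analytic $D(G,K)$-module; then:*

*i. $M'=\bigoplus_{E\in\widehat{\mathbf G}}E^\vee\otimes_LV_E$ as a $G$-representation, and almost all $V_E$ are zero;*

*ii. every $V_E$ is strongly admissible;*

*iii. $M'$ has countable dimension, and $M=(M')^*$;*

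*iv. $M^E\cong V_E^*$, and the evaluation map $\bigoplus_{E\in\widehat{\mathbf G}}E\otimes_LM^E\to M$ is an isomorphism of $D(G,K)$-modules.*

Proof: i. The algebra $U(\mathfrak g)$ acts on $M'$ through a finite dimensional quotient, and such a quotient has only finitely many simple modules. By D), $M'$ is thus a sum of copies of finitely many members of $\widehat{\mathbf G}$. By C), its isotypic decomposition is given by the evaluation map $\bigoplus E^\vee\otimes_LV_E\to M'$, which is $G$-equivariant.

ii. For $v\in V_E$, $e\in E^\vee$ and $m\in M$ consider the function
$$f_{v,e,m}(h):=\langle v(he),hm\rangle\qquad(h\in H).$$
Expanding $he$ in a basis of $E^\vee$ shows that it is locally analytic. For $\mathfrak x\in\mathfrak g$, the product rule and (1) give
$$\frac{d}{dt}f_{v,e,m}(\exp(t\mathfrak x)h)\Big|_{t=0}=\langle v(\mathfrak xhe),hm\rangle+\langle v(he),\mathfrak xhm\rangle .$$
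The right hand side is zero because $v$ is $\mathfrak g$-linear. A locally analytic function whose differential vanishes everywhere is locally constant. Thus $f_{v,e,m}\in C^\infty(H,K)$.

Choose generators $m_1,\dots,m_r$ of $M$ over $D(H,K)$ and a basis $e_1,\dots,e_d$ of $E^\vee$, and define
$$V_E\longrightarrow C^\infty(H,K)^{rd},\qquad v\longmapsto(f_{v,e_j,m_i})_{i,j}.$$
This map is $H$-equivariant, since $f_{kv,e,m}(h)=f_{v,e,m}(k^{-1}h)$ for $k\in H$. Suppose $v$ is in its kernel. For each $h\in H$ the vectors $he_j$ span $E^\vee$, so $\langle v(e),hm_i\rangle=0$ for all $e$, $h$ and $i$. By (1), $v(e)$ then vanishes on $\sum_iD(H,K)m_i=M$. Hence $v=0$.

iii. By i. and ii., $M'$ has countable dimension. So Prop. 1.2.i applies.

iv. Dualizing i. and using iii. we obtain
$$M=(M')^*=\bigoplus_E E\otimes_LV_E^* .$$
Comparing (1) with (2) shows that this identification is $D(G,K)$-linear. On the right $\mathfrak g$ acts through the factors $E$. So by C) the map $\varphi\mapsto(e\mapsto e\otimes\varphi)$ is a $G$-equivariant isomorphism $V_E^*\to M^E$. It turns the displayed identification into the evaluation map.

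The theorem yields its own converse.

**Proposition 3.2:**

*Any finite direct sum of modules $E\otimes_LV^*$, with $E\in\widehat{\mathbf G}$ and $V$ strongly admissible, is a $U(\mathfrak g)$-finite analytic $D(G,K)$-module.*

Proof: It suffices to treat one summand $W^*$, where $W=E^\vee\otimes_LV$. We saw in §2 that $W^*$ is $U(\mathfrak g)$-finite and that $W\subseteq(W^*)'$. As $W$ separates points, only finite generation remains to be shown.

Embed $V$ into $C^\infty(H,K)^s$ and evaluate the components at $1$. This gives $\varphi_1,\dots,\varphi_s\in V^*$ whose common kernel contains no nonzero $H$-stable subspace. Fix $0\ne e\in E$, and let $N\subseteq W^*$ be the $D(H,K)$-submodule generated by the $e\otimes\varphi_i$. It is finitely generated, $U(\mathfrak g)$-finite, and separated by $W$. So Theorem 3.1.iii, for the group $H$, gives $N=(N')^*$.

The restriction map $W\to N'$ is $H$-equivariant. By Lemma 2.1, again for $H$, its kernel is $E^\vee\otimes_LV_0$ with $V_0$ an $H$-stable subspace of $V$. Pairing with $e\otimes\varphi_i$ shows that every $\varphi_i$ kills $V_0$. Hence $V_0=0$, and $W\to N'$ is injective. Its transpose is therefore surjective. But this transpose is the inclusion $N=(N')^*\to W^*$, so $N=W^*$.

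**Corollary 3.3:**

*For a $U(\mathfrak g)$-finite analytic $D(G,K)$-module $M$ the following are equivalent:*

*i. $M$ is quasi-simple;*

*ii. $M'$ is a simple $K[G]$-module;*

*iii. $M\cong E\otimes_L\mathrm{Hom}_K(V,K)$ with $E\in\widehat{\mathbf G}$ and $V$ an irreducible smooth $G$-representation over $K$.*

Proof: By Theorem 3.1.iii we may use Prop. 1.2.ii, which gives the equivalence of i. and ii. If ii. holds, then by Theorem 3.1.i exactly one $V_E$ is nonzero, and it is irreducible. So iii. follows from parts ii. and iv. of the theorem. If iii. holds, then $W=E^\vee\otimes_LV$ is a $G$-stable subspace of $M'$ with $W^\perp=0$. Hence $W=M'$ by Prop. 1.2.ii, and $W$ is simple by Lemma 2.1.

The topological statement on which the proof in [ST2] is built now comes out as a consequence. In Lemma 1.1 each $q_n$ is a norm on the finite dimensional space $(X_n')^*$. So the canonical topology of a $U(\mathfrak g)$-finite analytic module $M$ is that of pointwise convergence on $M'$. Thus $M$ is a countable product of copies of $K$, and its strong dual carries the finest locally convex topology ([NFA] §9).

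## References

[Dix] Dixmier, J.: Enveloping Algebras. Graduate Studies in Math. 11. AMS 1996

[Eme] Emerton, M.: Locally analytic vectors in representations of locally $p$-adic analytic groups. Memoirs AMS 248, no. 1175 (2017); arXiv:math/0405137

[Jan] Jantzen, J.C.: Representations of Algebraic Groups. Academic Press 1987

[NFA] Schneider, P.: Nonarchimedean Functional Analysis. Springer 2002

[Pra] Prasad, D.: Locally algebraic representations of $p$-adic groups. Appendix to the published version of [ST2]

[ST1] Schneider, P., Teitelbaum, J.: Locally analytic distributions and $p$-adic representation theory, with applications to $GL_2$. J. AMS 15, 443–468 (2002); arXiv:math/9912073

[ST2] Schneider, P., Teitelbaum, J.: $U(\mathfrak g)$-finite locally analytic representations. Representation Theory 5, 111–128 (2001); cited by the numbering of arXiv:math/0005072

[ST3] Schneider, P., Teitelbaum, J.: Algebras of $p$-adic distributions and admissible representations. Invent. math. 153, 145–196 (2003); arXiv:math/0206056
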